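\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
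\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Li}{Li}

\title[Diagonal degree $2$ K3 surfaces via a conic bundle]{Counting Brauer--Manin obstructions on diagonal degree $2$ K3 surfaces via a conic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gvirtz, Loughran and Nakahara counted, up to a bounded factor, the K3 surfaces
$$w^2=A_1x_1^6+A_2x_2^6+A_3x_3^6$$
with integer coefficients of bounded size that have a Brauer--Manin obstruction to the Hasse principle. We give a short proof of their main theorem which needs no computer calculation. The main point is that, with negligibly few exceptions, every Brauer class on such a surface comes from its quotient by $\mu_3$, which is birational to a conic bundle.
\end{abstract}

\maketitle
\tableofcontents

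\section{Introduction}

Our aim is to give a simpler proof of the main theorem of Gvirtz, Loughran and Nakahara \cite{GLN} on failures of the Hasse principle among the K3 surfaces
\begin{equation}\label{eqn:X}
X=X_\bA:\quad w^2=A_1x_1^6+A_2x_2^6+A_3x_3^6\quad\subset\PP(3,1,1,1).
\end{equation}
Here $\bA=(A_1,A_2,A_3)$ is a triple of non-zero integers. (If a coefficient vanishes then there is a rational point.) We call $\bA$ \emph{obstructed} if $X_\bA$ has a Brauer--Manin obstruction to the Hasse principle, that is, if it has adelic points but none of them is orthogonal to $\Br X_\bA$.

To bound the number of obstructed triples from above one must know the whole Brauer group. In \cite{GLN} it is found in two pieces. The algebraic part is read off from the Picard lattice of Corn--Nakahara \cite{CN}, by running through the subgroups of a group of order $864$ in \texttt{Magma}. The transcendental part requires the integral cohomology of weighted diagonal hypersurfaces, Jacobi sums, sextic reciprocity, and a second machine calculation. Diagonal quartic surfaces have since been counted by Santens \cite{San}, but we know of no other proof for the family \eqref{eqn:X}.

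\subsection{The Brauer group}
We replace all of these calculations by the following theorem. The classes in the statement are defined in \S\ref{sec:elements}.

\begin{theorem}\label{thm:Br}
There is a finite set of primes $S$, independent of $\bA$, for which the following holds. Suppose that no $A_i$ is a square and that $3\nmid v_p(A_1A_2A_3)$ for some prime $p\notin S$. Then $\Br X_\bA$ is generated, modulo constant classes, by
\begin{enumerate}
\item the cyclic cubic algebras $\cA_i$, for those $i$ such that $-3A_i$ is a square;
\item the quaternion algebras $\cB_f$, where $f$ runs through the quadratic factors over $\Q$ of the three forms $A_jx_j^6+A_kx_k^6$.
\end{enumerate}
\end{theorem}

The idea is that an inertia element at $p$ acts on cohomology as one of the automorphisms $x_i\mapsto\omega x_i$, where $\omega$ is a primitive cube root of unity. This forces every Brauer class, algebraic or not, to come from an open subset of the quotient surface. That surface is birational to a conic bundle, on which three residue calculations identify the class.

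The argument has several precursors. Gvirtz-Chen and Skorobogatov \cite{GS} exploit the fact that the Galois action on a sufficiently general twist contains geometric automorphisms. Colliot-Th\'el\`ene and Skorobogatov \cite{CTS2}, following a suggestion of Florence, treat generic diagonal hypersurfaces by taking residues on a rational total space and testing them on rational curves. Brauer classes on cyclic covers are obtained from ramified classes on the quotient in \cite{IOOV}.

\subsection{Brauer--Manin obstruction}
As in \cite{GLN}, consider three families of triples:
\begin{enumerate}
\item no $-3A_i$ is a square, and no $A_j/A_k$ with $j\neq k$ is a cube;
\item some $-3A_i$ is a square;
\item some $A_j/A_k$ with $j\ne k$ is a cube.
\end{enumerate}
Let $N_i(T)$ be the number of obstructed triples in family $(i)$ of height $\max_j|A_j|\le T$.

\begin{theorem}[{\cite[Thm.~1.4]{GLN}}]\label{thm:main}
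As $T\to\infty$, for every $\eps>0$,
$$N_1(T)\ll_\eps T^{1+\eps},\qquad
N_2(T)\asymp\frac{T^{3/2}\log\log T}{(\log T)^{2/3}},\qquad
N_3(T)\asymp\frac{T^{3/2}}{(\log T)^{3/8}}.$$
In particular there are $\asymp T^{3/2}(\log T)^{-3/8}$ obstructed triples of height at most $T$.
\end{theorem}

The first bound follows at once from Theorem \ref{thm:Br}, since $A_1A_2A_3$ is a cube away from $S$ for only $O(T^{1+\eps})$ triples. For the other two we keep the plan of \cite{GLN}. Local invariants restrict the primes dividing the coefficients, one exceptional prime accounts for the factor $\log\log T$, and explicit families give the lower bounds. The local restrictions we use are special cases of theirs, which we reprove.

The counting becomes shorter because only two kinds of prime divisor matter. All the others can be collected in a cube-full parameter, over which the sum converges with room to spare. We can therefore afford to lose a small power of a discriminant, and the convexity bound takes the place of the effective Chebotarev theorem and Heilbronn's theorem on exceptional zeros.

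We do not recover the results of \cite{GLN} on the cohomology of diagonal hypersurfaces, nor their Theorems 1.1 and 1.2 on the frequency of non-constant and of transcendental classes. Our proof of Theorem \ref{thm:main} does not need them.

\subsection{Structure of the paper}
Part 1 counts the obstructions given by the classes $\cA_i$ and $\cB_f$. Part 2 proves Theorem \ref{thm:Br}, and can be read directly after \S\ref{sec:prelim}. Part 3 deduces Theorem \ref{thm:main}. No result of \cite{GLN} is assumed.

\subsection{Notation and conventions}
We write $\Gamma=\Gal(\overline\Q/\Q)$, and a bar denotes base change to an algebraic closure. We put $\Br_0X=\mathrm{Im}(\Br\Q\to\Br X)$ and $\Br_1X=\ker(\Br X\to\Br\Xbar)$, and view $\Z/n$ inside $\Q/\Z$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$ we set $F_i=A_jx_j^6+A_kx_k^6$.

The \emph{type} of a prime $p$ is the vector $(v_p(A_1),v_p(A_2),v_p(A_3))$. Throughout, $S$ is the set of primes below a sufficiently large absolute constant, and $T$ is large. Implied constants may depend on $\eps$.

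\part{Counting obstructions from explicit algebras}

\section{Preliminaries on Brauer groups}\label{sec:prelim}

\subsection{Residues and local invariants}
For a character $\chi$ of a field $\kappa$ and $b\in\kappa^\times$, let $(\chi,b)\in\Br\kappa$ be the cyclic algebra. When $\chi$ is the quadratic Kummer character of $a$, or the cubic one if $\omega\in\kappa$, we write $(a,b)$ or $(a,b)_\omega$. These symbols are antisymmetric. We use the following standard facts from \cite{CTS}, for fields of characteristic $0$.

\begin{enumerate}
\item[(B1)] If $\chi$ is unramified at a discrete valuation $v$, then $(\chi,b)$ has residue $v(b)\chi$. Over $\Q_p$ this reads $\inv_p(\chi,b)=v_p(b)\chi(\Frob_p)$.
\item[(B2)] The Brauer group of a smooth variety $V$ consists of the classes over its function field whose residues along all divisors vanish. If $Z\subset V$ is a smooth divisor, then the residue along $Z$ of a class in $\Br(V\setminus Z)$ lies in $\HH^1(Z,\Q/\Z)$. Under pull-back, a residue is pulled back and multiplied by the multiplicity of the divisor.
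\item[(B3)] We have $\Br\mathbb{A}^1_\kappa=\Br\kappa$, and $\Br\kappa$ surjects onto the Brauer group of any smooth projective conic over $\kappa$.
\end{enumerate}

Take a list of classes in $\Br X$ killed by $n_1,\dots,n_m$ respectively, and put $\Delta=\prod\Z/n_i$. For a place $v$, let $I_v\subset\Delta$ be the set of vectors of local invariants attained on $X(\Q_v)$. The invariants are locally constant, so $I_v$ can be computed on any dense Zariski open set. The list \emph{obstructs} if every $I_v$ is non-empty and $0\notin\sum_vI_v$. It cannot obstruct if
\begin{equation}\label{eqn:sumset}
I_p=\Delta\ \text{ for some }p,\qquad\text{or}\qquad |I_p|+|I_q|>|\Delta|\ \text{ for some }p\neq q,
\end{equation}
because in the second case $I_p+I_q=\Delta$.

\subsection{The explicit algebras}\label{sec:elements}
The following classes are those of \cite[\S2.3]{GLN}, up to sign. Special cases first appeared in \cite{CN}.

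Suppose that $-3A_i$ is a square. Put $\alpha_i=\sqrt{A_i}\in\Z[\omega]$ and
$$h_i=\frac{u-\alpha_i}{u+\alpha_i},\qquad u=\frac{w}{x_i^3}.$$
Complex conjugation inverts both $h_i$ and $\omega$, so it fixes the $\Z/3$-valued Kummer character of $h_i$. As $2$ is prime to $3$, this character descends uniquely to a class $\psi_i\in\HH^1(\Z[\tfrac13,u,(u^2-A_i)^{-1}],\Z/3)$. We define
$$\cA_i=(\psi_i,\,A_j/A_k).$$
For any $i$ and any quadratic factor $f$ of $F_i$ over $\Q$, we define
$$\cB_f=(A_i,\,f/x_k^2).$$

\begin{lemma}\label{lem:unram}
The classes $\cA_i$ and $\cB_f$ lie in $\Br X$. The form $F_i$ has a quadratic factor only if $A_j/A_k$ is a cube.
\end{lemma}

\begin{proof}
The residues of $\cA_i$ can be computed over $\Q(\omega)$, where it is $(h_i,A_j/A_k)_\omega$. Since $w^2-A_ix_i^6=F_i$, by (B1) both classes can ramify only along components of $F_i=0$. On such a component $A_j/A_k=(-x_k^2/x_j^2)^3$ and $A_i=(w/x_i^3)^2$, so the residues vanish. For the second claim, the product of any two roots of $t^6+A_k/A_j$ has cube $\pm A_k/A_j$.
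\end{proof}

Suppose now that $A_3/A_2=c^3$ with $c\in\Q$. If $-c$ is a square then $X$ has the rational point $(0:0:\sqrt{-c}:1)$, so assume that it is not. Write
\begin{equation}\label{eqn:fQ}
F_1=A_2fQ,\qquad f=x_2^2+cx_3^2,\qquad Q=x_2^4-cx_2^2x_3^2+c^2x_3^4,
\end{equation}
and let $M=\Q(\sqrt{-3},\sqrt{-c})$. Each root $\pm\omega^{\pm1}\sqrt{-c}$ of $Q(t,1)$ generates $M$. Hence $Q$ is irreducible if $[M:\Q]=4$, and is a product $f'f''$ of monic irreducible quadratics if $[M:\Q]=2$. Let $\cB$ denote the list $(\cB_f)$ in the first case and $(\cB_f,\cB_{f'})$ in the second.

\begin{lemma}\label{lem:B}
Modulo $\Br_0X$, we have $\cB_f=(A_1,Q/x_3^4)$, and $\cB$ generates the classes attached to all quadratic factors of $F_1$. If $\sqrt{A_1}\in M$ then these classes are constant.
\end{lemma}

\begin{proof}
As $F_1=w^2-A_1x_1^6$, we have $(A_1,F_1/x_3^6)=0$, which gives the first sentence. Let $\sqrt{A_1}\in M$. A monic irreducible polynomial with a root generating $M$ is then a norm from $\Q(\sqrt{A_1})[t]$. This applies to $Q$ in the first case, and to $f$ and $f'$ in the second.
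\end{proof}

\subsection{A curve of genus two}
Let $C\subset X$ be the curve $x_1=0$, so that
$$C:\quad w^2=A_2x_2^6+A_3x_3^6.$$
The next lemma is used both for the local invariants and in Part 2.

\begin{lemma}\label{lem:curve}
Over $\Q$, or over $\F_p$ with $p\nmid6A_2A_3$, those of $\psi_2,\psi_3$ which are defined are unramified on $C$ and linearly independent in $\HH^1(\overline C,\Z/3)$. Over $\Q$, if neither $A_2$ nor $A_3$ is a square, they generate $\HH^1(C,\Z/3)$ modulo $\HH^1(\Q,\Z/3)$.
\end{lemma}

\begin{proof}
Let $E_2$ and $E_3$ be the quotients of $C$ by $x_3\mapsto-x_3$ and $x_2\mapsto-x_2$. The product of these involutions is the hyperelliptic involution, which acts on $\HH^1$ as $-1$. Hence
$$\HH^1(\overline C,\Z/3)=\HH^1(\overline E_2,\Z/3)\oplus\HH^1(\overline E_3,\Z/3).$$
By symmetry it is enough to examine $E_2$. It has equation $\eta^2=\xi^3+d$, where $d=A_2A_3^2$ and $(\xi,\eta)=(A_3x_3^2/x_2^2,\,A_3w/x_2^3)$. The function $h_2=(\eta-\sqrt d)/(\eta+\sqrt d)$ has divisor $3(P)-3(-P)$, where $P=(0,\sqrt d)$. As $(P)-(-P)$ is not principal, $\psi_2$ is unramified and gives a non-zero element of the first summand.

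Over $\Q$ we have $\HH^1(\overline E_2,\Z/3)=\Hom(\mu_3,E_2[3])$. Its non-zero $\Gamma$-invariant elements correspond to the points of order $3$ with $\xi\in\Q$ and $\eta\in\sqrt{-3}\,\Q$. The points of order $3$ are $\pm P$ and those with $\xi^3=-4d$, $\eta^2=-3d$. The latter do not qualify, since $d$ is not a square, and $\pm P$ qualify exactly when $-3A_2$ is a square. Thus our characters span $\HH^1(\overline C,\Z/3)^\Gamma$, into which $\HH^1(C,\Z/3)/\HH^1(\Q,\Z/3)$ injects.
\end{proof}

We deduce that a prime dividing just one coefficient usually rules out an obstruction. This phenomenon was studied in general by Bright \cite{Bri}.

\begin{lemma}\label{lem:prolific}
Consider a list drawn from $\cA_2,\cA_3$ and the members of $\cB$, in so far as these are defined. If $p\notin S$ has type $(e,0,0)$ with $\gcd(e,|\Delta|)=1$, then $I_p=\Delta$.
\end{lemma}

\begin{proof}
Each class in the list is $(\chi,b)$, where $b\in\Q^\times$ has $v_p(b)=\pm e$, and $\chi$ is $\psi_2$, $\psi_3$ or the quadratic character of $f/x_3^2$ or $f'/x_3^2$. These characters are unramified and independent on $C$ over $\overline\F_p$. For the cubic ones this is Lemma \ref{lem:curve}. For the quadratic ones it holds because $f$, $f'$ and $ff'$ are proper factors of even degree of the separable form $F_1\bmod p$.

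The characters therefore define a geometrically connected $\Delta$-torsor over $C_{\F_p}$, of bounded genus. By Weil's bound, each twist of this torsor has $p+O(\sqrt p)$ points. As $p$ is large, every element of $\Delta$ is the Frobenius of a point of $C(\F_p)$ with $wx_2x_3\neq0$. Lift this point to $C(\Q_p)\subset X(\Q_p)$. The functions $h_2,h_3,f/x_3^2,f'/x_3^2$ are units at the lift, so (B1) gives the result.
\end{proof}

\section{Preliminaries on counting}

\subsection{Conditions on valuations}
For $s_1,s_2,s_3>0$, let $\Omega(s_1,s_2,s_3)$ be the set of triples such that $\sum s_iv_p(A_i)\ge1$ for every $p\notin S$ dividing $A_1A_2A_3$. We count these by Rankin's trick.

\begin{lemma}\label{lem:rankin}
For $\eps>0$, the sum of $\prod|A_i|^{-(1+\eps)s_i}$ over $\Omega(s_1,s_2,s_3)$ converges. Hence this set contains $O(T^{s_1+s_2+s_3+\eps})$ triples of height at most $T$.
\end{lemma}

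\begin{proof}
Apart from the choice of signs, the sum is an Euler product whose factor at $p\notin S$ is $1+O(p^{-1-\eps})$. Each triple of height at most $T$ contributes at least $T^{-(1+\eps)\sum s_i}$.
\end{proof}

Given $\bA$, let $a$ and $g$ be the products of the primes outside $S$ of type $(2,0,0)$ and $(0,1,1)$ respectively. Write
\begin{equation}\label{eqn:agB}
\bA=(a^2B_1,\,gB_2,\,gB_3),\qquad H=|B_1B_2B_3|.
\end{equation}
Then $a$ and $g$ are squarefree and prime to $6H$.

\begin{lemma}\label{lem:sum}
Let $\mathcal T$ be a set of triples of height at most $T$, for which every $p\notin S$ with $v_p(A_1A_2A_3)\in\{1,2\}$ has type $(2,0,0)$ or $(0,1,1)$. Let $\lambda\ge T^{-1/20}$. Suppose that, uniformly in $\bB$ and in $x,y\in[T^{1/4},T]$, the number of members of $\mathcal T$ with given $\bB$ and with $a\le x$, $g\le y$ is $O(\lambda H^{1/10}xy)$. Then $\#\mathcal T\ll\lambda T^{3/2}$.
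\end{lemma}

\begin{proof}
Given $\bB$, we have $a\le x:=(T/|B_1|)^{1/2}$ and $g\le y:=T/|B_2B_3|^{1/2}$. If $H\le T^{1/2}$, then $x,y\in[T^{1/4},T]$ and the hypothesis applies. Otherwise $\lambda H^{1/10}\ge1$, and the same bound is trivial. So $\bB$ contributes $O(\lambda T^{3/2}H^{-2/5})$. Finally $\bB\in\Omega(\frac13,\frac13,\frac13)$, so $\sum_\bB H^{-2/5}$ converges by Lemma \ref{lem:rankin}.
\end{proof}

\subsection{Upper bounds}
We need two classical estimates. The Siegel--Walfisz theorem \cite[Cor.~11.21]{MV} states that a reduced class modulo $q\le(\log t)^{1/\eps}$ contains $\Li(t)/\varphi(q)+O_\eps(te^{-c_0\sqrt{\log t}})$ primes up to $t$, for some $c_0>0$. The convexity bound \cite[Thm.~4]{Rad} gives, for a sextic number field $K$ of discriminant $d_K$,
\begin{equation}\label{eqn:convex}
\zeta_K(s)\ll_\eps|d_K|^\eps/(s-1)\qquad(1<s\le2).
\end{equation}

\begin{lemma}\label{lem:sieve}
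Let $H$ be a positive integer, and let $\cP$ and $\delta$ be as in one of the following cases.
\begin{enumerate}
\item[(a)] $\cP$ is the set of primes lying in a proportion $\delta$ of the reduced classes modulo $12H$.
\item[(b)] $\cP=\{p\equiv1\bmod3: r\notin\Q_p^{\times3}\}$ and $\delta=1/3$, where $r\in\Q^\times$ is a non-cube whose numerator and denominator divide $H$.
\end{enumerate}
For $m\in\{0,1\}$ and $x\ge16$, the number of squarefree $n\le x$ with at most $m$ prime factors in $\cP$ is
$$\ll_\eps H^\eps\,x(\log\log x)^m(\log x)^{-\delta}.$$
\end{lemma}

\begin{proof}
Put $E=\sum_{p\in\cP,\,p\le x}1/p$. We first show that
\begin{equation}\label{eqn:E}
E\ge\delta\log\log x-\eps\log H-O_\eps(1).
\end{equation}
In case (a), let $x_0=\exp((12H)^\eps)$. For $t\ge x_0$, the set $\cP$ has $\delta\Li(t)+O_\eps(t/\log^2t)$ members up to $t$, by Siegel--Walfisz. Partial summation gives $E\ge\delta(\log\log x-\log\log x_0)-O_\eps(1)$, which also holds trivially if $x<x_0$. This yields \eqref{eqn:E}.

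In case (b), the primes $p\equiv1\bmod3$ outside $\cP$ split completely in $K=\Q(\omega,\sqrt[3]r)$. This sextic field is unramified outside $3H$, so $|d_K|\le(3H)^{O(1)}$. Take $s=1+1/\log x$, so that $\sum_{p\le x}(p^{-1}-p^{-s})\ll1$. Then
$$E\ge\tfrac12\log\log x-\tfrac16\log\zeta_K(s)-O(1),$$
and \eqref{eqn:E} follows from \eqref{eqn:convex}.

The rest is a standard argument, as in \cite[Ch.~0]{HT}. Let $z=1/\log\log x\le1$. Let $\rho$ be the multiplicative function supported on squarefree integers with $\rho(p)=z$ for $p\in\cP$ and $\rho(p)=1$ otherwise. For squarefree $n\le x$ we have $\log x\le x/n+\sum_{p\mid n}\log p$. By the estimates of Chebyshev and Mertens,
$$\log x\sum_{n\le x}\rho(n)\le\sum_{n\le x}\rho(n)\Big(\frac xn+\sum_{p\le x/n}\log p\Big)\ll x\prod_{p\le x}\Big(1+\frac{\rho(p)}p\Big)\ll x(\log x)e^{(z-1)E}.$$
Each integer to be counted has $\rho(n)\ge z^m$, and $zE\ll1$. Now apply \eqref{eqn:E}.
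\end{proof}

\subsection{Lower bounds}
Fix a set $\cR$ of primes with $17\notin\cR$ which, with finitely many exceptions, is defined by a Frobenius condition of density $\delta>0$. By Chebotarev's theorem for a fixed field, it has $\delta\Li(t)+O(t/\log^2t)$ members up to $t$. Let $\cN(\cR)$ be the set of positive integers $n\equiv1\bmod17$ with all prime factors in $\cR$.

\begin{lemma}\label{lem:lower}
The set $\cN(\cR)$ has $\gg x(\log x)^{\delta-1}$ members up to $x$, as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the monoid generated by $\cR$. Then
$$\sum_{m\in\mathcal M,\,m\le y}\frac1m\ \ge\ \sum_{n\le y}\frac1n\prod_{p\le y,\,p\notin\cR}\Big(1-\frac1p\Big)\gg(\log y)^\delta,$$
and therefore
$$\#\{n\in\mathcal M:n\le x\}\log x\ \ge\sum_{m\in\mathcal M,\,m\le\sqrt x}\ \sum_{p\in\cR,\,p\le x/m}\log p\ \gg\ x(\log x)^\delta.$$
The image of $\mathcal M$ in $(\Z/17)^\times$ is a group. So each $n\in\mathcal M$ can be moved into $\cN(\cR)$ by multiplying it by one of finitely many fixed elements of $\mathcal M$.
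\end{proof}

\section{Obstructions from one cubic algebra}

In this section $-3A_1$ is a square, $r=A_2/A_3$, and $I_v$ refers to the single class $\cA_1$.

\subsection{Local invariants}

\begin{lemma}\label{lem:local3}
Let $p\equiv1\bmod3$ and $r\notin\Q_p^{\times3}$. Then
$$I_p=\begin{cases}
\{0\}&\text{if $p$ has type }(0,0,0),\\
\{1/3,2/3\}&\text{if $p$ has type }(0,1,1),\\
\Z/3&\text{if $p$ has type $(2,0,0)$ and }p>13.
\end{cases}$$
\end{lemma}

\begin{proof}
Here $\omega,\alpha_1\in\Q_p$, so $(\alpha_1:1:0:0)\in X(\Q_p)$ and $\cA_1=(h_1,r)_\omega$. As $r$ is a unit and not a cube, the invariant vanishes exactly when $3\mid v_p(h_1)$. Changing the sign of $w$ inverts $h_1$, so $I_p=-I_p$.

Put $m_\pm=v_p(w\pm\alpha_1x_1^3)$, so that $v_p(h_1)=m_--m_+$. Since $-r$ is not a sixth power modulo $p$, we have
$$m_++m_-=v_p(F_1)\equiv v_p(A_2)\bmod 6.$$
For the first two types $\alpha_1$ is a unit. If $m_+=m_-$, then $v_p(A_2)$ is even, and so $v_p(h_1)=0=v_p(A_2)$. Otherwise the smaller of $m_\pm$ is $v_p(2\alpha_1x_1^3)\equiv0\bmod3$. Either way $v_p(h_1)\equiv\pm v_p(A_2)\bmod3$, as required.

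For the third type there is a point with $(x_1,x_2,x_3)=(1,p,0)$. It has $\{m_+,m_-\}=\{1,5\}$, so its invariant is non-zero. On the other hand $C(\Q_p)\ne\emptyset$ by Weil's bound and Hensel's lemma, since $p+1>4\sqrt p$, and $h_1=1$ on $C$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper3}
The class $\cA_1$ obstructs for $O(T^{3/2}(\log\log T)(\log T)^{-2/3})$ triples of height at most $T$.
\end{proposition}

\begin{proof}
Suppose that $\cA_1$ obstructs, and let $p\notin S$. Then $v_p(A_1)$ is even, and Lemma \ref{lem:prolific}, with the indices permuted, excludes the types $(0,e,0)$ and $(0,0,e)$ for $e=1,2$. So the condition on types in Lemma \ref{lem:sum} holds.

Fix $\bB$ in \eqref{eqn:agB}. Then $r=B_2/B_3$ is not a cube, as $\cA_1\ne0$. Take $\cP$ as in Lemma \ref{lem:sieve}(b). By Lemma \ref{lem:local3} and \eqref{eqn:sumset}, $a$ has no prime factor in $\cP$ and $g$ has at most one. By Lemma \ref{lem:sieve}, we may apply Lemma \ref{lem:sum} with $\lambda=(\log\log T)(\log T)^{-2/3}$.
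\end{proof}

\subsection{Lower bound}
We use the family of \cite[\S4.5]{GLN}, without its auxiliary congruences at small primes.

\begin{proposition}\label{prop:lower3}
The class $\cA_1$ obstructs for $\gg T^{3/2}(\log\log T)(\log T)^{-2/3}$ triples of height at most $T$.
\end{proposition}

\begin{proof}
Let $\cR=\{p:17\in\Q_p^{\times3}\}$, which has density $2/3$. It contains $3$, as $17\equiv-1\bmod9$, and every $p\equiv2\bmod3$ other than $17$. For $a,b\in\cN(\cR)$ and a prime $q\equiv1\bmod17$ outside $\cR$, consider
\begin{equation}\label{eqn:family3}
w^2=-3(17a)^2x_1^6+qb\,(x_2^6-17^4x_3^6).
\end{equation}

\textbf{Case $v=\infty$ or $v\in\cR$.} There is a point $(0:0:17^{2/3}:1)$. Also $r=-17^{-4}$ is a cube, so $I_v=\{0\}$.

\textbf{Case $v=17$.} There is a point $(\sqrt{qb}:0:1:0)$. When $x_1x_2x_3\ne0$, the three monomials on the right have valuations $2,0,4$ modulo $6$. The first cannot have the least valuation, since $-3$ is not a square in $\Q_{17}$. Hence $\alpha_1x_1^3/w$ has positive valuation. So $h_1\equiv1\bmod17$ is a cube in $\Q_{17}(\omega)$, and $I_{17}=\{0\}$.

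\textbf{Remaining primes.} Here Lemma \ref{lem:local3} applies. It gives $I_q=\{1/3,2/3\}$, and $I_p=\{0\}$ for $p\ne q$.

Thus $\cA_1$ obstructs. The admissible $q$ have positive density, because $\sqrt[3]{17}\notin\Q(\mu_{51})$. Distinct $(a,b,q)$ give distinct triples, so by Lemma \ref{lem:lower} their number is
\[\gg\frac{T^{1/2}}{(\log T)^{1/3}}\sum_{q\le\sqrt T}\frac{T}{q(\log T)^{1/3}}\gg\frac{T^{3/2}\log\log T}{(\log T)^{2/3}}.\qedhere\]
\end{proof}

\section{Obstructions from quaternion algebras}

In this section $A_3/A_2=c^3$, where $-c$ is not a square. We use the notation \eqref{eqn:fQ}, and $I_v$ refers to the list $\cB$.

\subsection{Local invariants}

\begin{lemma}\label{lem:local2}
Let $p>3$ have type $(0,1,1)$, and suppose that $(\frac{A_1}p)=-1$.
\begin{enumerate}
\item If $(\frac{-c}p)=-1$, then $X(\Q_p)=\emptyset$.
\item If $p$ splits completely in $M$, then $I_p=\Z/2$ when $[M:\Q]=4$, and $|I_p|\ge3$ when $[M:\Q]=2$.
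\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $w^2-A_1x_1^6$ and $x_2^6+c^3x_3^6$ have even valuation when they are non-zero, whereas $v_p(A_2)=1$.

(2) The polynomial $t^6+c^3$ has six distinct roots in $\F_p$. By Hensel's lemma, each lifts to a solution $\theta\in\Z_p$ of $\theta^6+c^3=p^2/A_2$, and so gives a point $(p:0:\theta:1)$ of $X$. At this point, the monic irreducible factor of $t^6+c^3$ over $\Q$ to which the root belongs has valuation $1$, and the others are units. By (B1) we obtain the values $1/2$ and $0$ in the first case, and $(1/2,0)$, $(0,1/2)$ and $(0,0)$ in the second.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper2}
The list $\cB$ obstructs for $O(T^{3/2}(\log T)^{-3/8})$ triples of height at most $T$.
\end{proposition}

\begin{proof}
Suppose that $\cB$ obstructs. We have $v_p(A_2)\equiv v_p(A_3)\bmod3$ for all $p$, and Lemma \ref{lem:prolific} excludes the type $(1,0,0)$ for $p\notin S$. So the condition on types in Lemma \ref{lem:sum} holds.

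Fix $\bB$ in \eqref{eqn:agB}. Modulo squares, $A_1=B_1$ and $c=B_2B_3$. Hence the Legendre symbols of $A_1$, $-c$ and $-3$ at $p\nmid6H$ depend only on $p\bmod12H$. By Lemma \ref{lem:B} we have $\sqrt{A_1}\notin M$.

If $[M:\Q]=4$, these three symbols are therefore independent. By Lemma \ref{lem:local2}, $g$ has no prime factor at which they take the values $(-1,-1,\pm1)$ or $(-1,1,1)$. Lemma \ref{lem:sieve}(a) applies with $\delta=3/8$ and $m=0$.

If $[M:\Q]=2$, then $M=\Q(\sqrt{-c})$. By Lemma \ref{lem:local2}, each $p\mid g$ with $(\frac{A_1}p)=-1$ splits in $M$ and has $|I_p|\ge3$. By \eqref{eqn:sumset} there is at most one such prime. Lemma \ref{lem:sieve}(a) applies with $\delta=1/2$ and $m=1$, which gives a smaller bound.

Counting $a$ trivially, we may thus take $\lambda=(\log T)^{-3/8}$ in Lemma \ref{lem:sum}.
\end{proof}

\subsection{Lower bound}
The following family is chosen so that no $2$-adic calculation is needed.

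\begin{proposition}\label{prop:lower2}
The class $\cB_f$ obstructs for $\gg T^{3/2}(\log T)^{-3/8}$ triples of height at most $T$.
\end{proposition}

\begin{proof}
Let $\cR=\{p:17\in\Q_p^{\times2}\text{ or }p\equiv11\bmod12\}$, which has density $5/8$ and does not contain $3$. For $a\ge1$ and $b\in\cN(\cR)$, consider
$$w^2=17a^2x_1^6+33b\,(x_2^6+17^3x_3^6).$$
By Lemma \ref{lem:lower} there are enough such surfaces. By Lemma \ref{lem:B}, it suffices to show that $(17,Q/x_3^4)$ obstructs on each of them. Note that
$$Q=(x_2^2)^2-(x_2^2)(17x_3^2)+(17x_3^2)^2=f^2-51x_2^2x_3^2.$$

\textbf{Case $17\in\Q_v^{\times2}$.} This includes $v=\infty$ and $v=2$. There is a point with $x_2=x_3=0$, and the invariant is $0$.

\textbf{Case $v=17$.} As $33b\equiv-1$ is a square, there is a point with $x_1=x_3=0$. Since $x_2^2$ and $17x_3^2$ have different valuations, $Q$ is always a square, and the invariant is $0$.

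\textbf{Remaining primes.} Here $p$ is odd and $(\frac{17}p)=-1$. If $p\mid33b$, then $p\equiv3\bmod4$, which gives the point $(0:0:\sqrt{-17}:1)$. If not, then one of $A_2,A_3$ is a square in $\Q_p$, and again there is a point.

Scale a point so that $x_2,x_3$ are coprime $p$-adic integers. Its invariant is $v_p(Q)/2$, and $33bfQ=w^2-17a^2x_1^6$ has even valuation. Suppose that $p\ne3$ and $p\mid Q$. The two expressions for $Q$ show that $p\nmid x_2x_3f$ and that $t^2-t+1$ has a root modulo $p$. Thus $p\equiv1\bmod3$, so $p\nmid33b$ and $v_p(Q)$ is even. Hence the invariant is $0$ for all $p\ne3$.

For $p=3$ the valuation of $fQ$ is odd. As $Q\equiv f^2\bmod3$, this forces $3\mid f$. Then $x_2,x_3$ are units and $v_3(Q)=1$. So the invariants always sum to $1/2$.
\end{proof}

\section{Obstructions from other combinations of algebras}

\begin{proposition}\label{prop:mixed}
Among the triples of height at most $T$, there are
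\begin{enumerate}
\item $O(T^{4/3+\eps})$ for which $-3A_2$ and $-3A_3$ are squares and the list $(\cA_2,\cA_3)$ obstructs;
\item $O(T^{1+\eps})$ for which $-3A_2$ is a square, $A_2/A_3$ is a cube, and the list formed by $\cA_2$, $\cB$ and (if defined) $\cA_3$ obstructs.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p\notin S$. In (1), both $v_p(A_2)$ and $v_p(A_3)$ are even, and Lemma \ref{lem:prolific} excludes the types $(1,0,0)$ and $(2,0,0)$. So $\bA\in\Omega(\frac13,\frac12,\frac12)$. In (2), we have $6\mid v_p(A_2)+2v_p(A_3)$, and Lemma \ref{lem:prolific} excludes the type $(1,0,0)$. So $\bA\in\Omega(\frac12,\frac16,\frac13)$. Now apply Lemma \ref{lem:rankin}.
\end{proof}

\part{Generating the Brauer group}

In this part we prove Theorem \ref{thm:Br}, and we assume its hypotheses. Three residues modulo $3$ with non-zero sum are neither all equal nor all distinct. After permuting the indices, we therefore have a prime $p\notin S$ with
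\begin{equation}\label{eqn:p}
v_p(A_1)\not\equiv v_p(A_2)\equiv v_p(A_3)\bmod3.
\end{equation}
We let $\mu_3$ act on $X$ by scaling $x_1$, and write $K$ for the quadratic field $\Q(\sqrt{A_1})$.

\section{Descent to the quotient}

Since $\Xbar$ is a K3 surface, it has no cohomology in odd degrees, and $\HH^2(\Xbar,\Z_\ell(1))$ is free of rank $22$ and contains $\Pic\Xbar\otimes\Z_\ell$ as a direct summand. The only special fact we need is that $\Pic\Xbar\cong\Z^{20}$; see \cite[end of \S4]{Bea} for a short proof.

Scaling each $x_i$ by a sixth root of $A_i$ identifies $\Xbar$ with $\Xbar_{\mathbf 1}$, where $\mathbf 1=(1,1,1)$. The surface $X_{\mathbf 1}$ has good reduction away from $6$. The actions of $\gamma\in\Gamma$ coming from $X$ and from $X_{\mathbf 1}$ differ by the automorphism
\begin{equation}\label{eqn:twist}
x_i\mapsto\big(\gamma(A_i^{1/6})/A_i^{1/6}\big)\,x_i\qquad(i=1,2,3).
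\end{equation}

\subsection{Torsion of large prime order}
Inertia at $p$ will control only the classes of order prime to $p$, so we first need a crude uniform bound. A Frobenius element at $7$ is used for a similar purpose in \cite[\S8.3]{GLN}; for us one point count is enough.

\begin{lemma}\label{lem:large}
For $\ell\notin S$, the group $\Br X/\Br_0X$ has no $\ell$-torsion.
\end{lemma}

\begin{proof}
The group $\Br_1X/\Br_0X$ embeds in $\HH^1(\Gamma,\Pic\Xbar)$. This is killed by the order of a finite subgroup of $\mathrm{GL}_{20}(\Z)$, which has no prime factor above $19$. It remains to show that $(\Br\Xbar)[\ell]^\Gamma=0$ for all $\ell$ above an absolute constant. By the Kummer sequence, $(\Br\Xbar)[\ell]=W/\ell W$, where
$$W=\HH^2(\Xbar,\Z_\ell(1))/(\Pic\Xbar\otimes\Z_\ell)\cong\Z_\ell^2.$$

Let $\phi\in\Gamma$ be a geometric Frobenius element at $7$. It fixes $\mu_6$, so $\phi^6$ fixes each $A_i^{1/6}$. By \eqref{eqn:twist}, we may compute the action of $\phi^6$ on $X_{\mathbf 1}$. Over $\F_7$, the form $x_1^6+x_2^6+x_3^6$ counts the non-zero coordinates. Since $1,2$ are squares and $3$ is not, $\#X_{\mathbf 1}(\F_7)=2(3+18)=42$. The trace of $\phi$ on $\HH^2(\Xbar_{\mathbf 1},\Q_\ell(1))$ is thus $(42-1-49)/7=-8/7$, which is not an algebraic integer.

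The characteristic polynomial of $\phi$ on this space is determined by the zeta function of the reduction, so it is rational and independent of $\ell\neq7$. The twenty eigenvalues on $\Pic\Xbar_{\mathbf 1}$ are roots of unity. The product of all the eigenvalues is $\pm1$, as $\phi$ preserves the cup product. Given the trace, it follows that the eigenvalues $\lambda_1,\lambda_2$ on $W$ are exactly the roots which are not roots of unity. Therefore
$$\det(\phi^6-1\mid W)=(\lambda_1^6-1)(\lambda_2^6-1)$$
is a non-zero rational number independent of $\ell$ and $\bA$. When it is an $\ell$-adic unit, $\phi^6$ fixes no non-zero element of $W/\ell W$.
\end{proof}

\subsection{The inertia argument}
Let $U\subset X$ be the open set where $x_1\ne0$ and $(x_2,x_3)\ne(0,0)$. The group $\mu_3$ acts freely on $U$, and we put $V=U/\mu_3$.

\begin{proposition}\label{prop:descent}
The restriction to $U$ of any class in $\Br X$ is the pull-back of a class in $\Br V$.
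\end{proposition}

\begin{proof}
This is clear for constant classes. By Lemma \ref{lem:large} and the Kummer sequence, we may therefore assume that the class comes from some $\xi\in\HH^2(X,\mu_n)$ with $p\nmid n$. Let $\bar\xi\in\HH^2(\Xbar,\mu_n)^\Gamma$ be the image of $\xi$.

An inertia group at $p$ contains an element $\gamma$ which multiplies $A_i^{1/6}$ by $\omega^{v_p(A_i)}$ for each $i$. By good reduction, $\gamma$ acts trivially on $\HH^2(\Xbar_{\mathbf 1},\mu_n)$. So by \eqref{eqn:twist}, the class $\bar\xi$ is fixed by the automorphism $x_i\mapsto\omega^{v_p(A_i)}x_i$. Scaling all three $x_i$ by $\omega$ is the identity of $\PP(3,1,1,1)$, so by \eqref{eqn:p} this automorphism generates our group $\mu_3$. Thus $\bar\xi$ is invariant under $\Pi=\mu_3\rtimes\Gamma$.

Let $\mathfrak X=[X/\mu_3]$ be the quotient stack. Then $\Xbar\to\mathfrak X$ is a Galois covering with group $\Pi$. As $\HH^1(\Xbar,\mu_n)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
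$$\HH^2(\mathfrak X,\mu_n)\to\HH^2(\Xbar,\mu_n)^\Pi\xrightarrow{\ d\ }\HH^3(\Pi,\mu_n)\to\HH^3(\mathfrak X,\mu_n).$$
We claim that $d\bar\xi=0$. Since $\bar\xi$ comes from $X$, the same sequence for $\Xbar\to X$ shows that $d\bar\xi$ restricts to zero on $\Gamma$, which has index $3$ in $\Pi$. Next, the $K$-point $(\sqrt{A_1}:1:0:0)$ is fixed by $\mu_3$, so it gives a morphism $[\mathrm{Spec}\,K/\mu_3]\to\mathfrak X$. The resulting composite
$$\HH^3(\Pi,\mu_n)\to\HH^3(\mathfrak X,\mu_n)\to\HH^3(\mu_3\rtimes\Gal(\overline\Q/K),\mu_n)$$
is restriction to a subgroup of index $2$, and it kills $d\bar\xi$ by exactness. By corestriction, $d\bar\xi$ is killed by both $3$ and $2$, which proves the claim.

So $\bar\xi$ lifts to $\HH^2(\mathfrak X,\mu_n)$. The pull-back of the lift to $X$ differs from $\xi$ by a class from $\HH^2(\Q,\mu_n)$, again because $\HH^1(\Xbar,\mu_n)=0$. Correct the lift by this class and restrict it to the open subscheme $V\subset\mathfrak X$.
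\end{proof}

\section{Residues on the conic bundle}

\subsection{Set-up}
Let $Y\to\PP^1$ be the smooth projective conic bundle
$$Y:\quad w^2-A_1y^2=F_1(x_2,x_3)\,z^2.$$
Here $(x_2:x_3)$ are coordinates on the base and $(w:y:z)$ on the fibres, and $w,y,z$ have weights $3,3,0$ with respect to the base. It contains the disjoint smooth curves
$$\{y=0\}\cong C\qquad\text{and}\qquad D=\{z=0\}\cong\PP^1_K.$$
Setting $y=x_1^3$ and $z=1$ identifies $V$ with $Y\setminus(C\cup D)$. We have
$$\Q(X)=\Q(Y)(\sqrt[3]\tau),\qquad\tau=y/(zx_3^3).$$
The valuation of $\tau$ is $1$ along $C$, is $-1$ along $D$, and is a multiple of $3$ along each divisor of $V$. The functions $w/x_i^3$ on $X$ lie in $\Q(Y)$, so the characters $\psi_i$, when defined, are characters of $\Q(Y)$.

\subsection{Proof of Theorem \ref{thm:Br}}
Let $G\subset\Br X$ be the subgroup generated by $\Br_0X$ and the classes in the theorem. By Proposition \ref{prop:descent}, it suffices to take $\beta\in\Br V$ whose pull-back lies in $\Br X$, and to show that this pull-back lies in $G$. We may alter $\beta$ by any element of $\Br V$ which pulls back into $G$.

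The extension $\Q(X)/\Q(Y)$ is totally ramified at $C$ and $D$. As $X$ is proper, the pull-back of $\beta$ is unramified at the valuations above them. By (B2), the residues of $\beta$ therefore lie in $\HH^1(C,\Z/3)$ and $\HH^1(D,\Z/3)$.

\medskip
\noindent\emph{Removing the residue along $C$.}
For $\chi\in\HH^1(\Q,\Z/3)$, the class $(\chi,\tau)$ lies in $\Br V$, has residue $\chi$ along $C$, and pulls back to $0$. If $-3A_2$ is a square, consider
$$\beta_2=\big(\psi_2,\ A_3/(A_1\tau^2)\big).$$
It pulls back to $\cA_2$ and has residue $-2\psi_2=\psi_2$ along $C$. We check over $\Q(\omega)$ that it is unramified on $V$. Along a zero or pole of $h_2$ we have $A_1y^2+A_3x_3^6z^2=0$, so the second entry reduces to $-1$, which is a cube. Along any other divisor of $V$, the character $\psi_2$ is unramified and the valuation of the second entry is a multiple of $3$.

Interchanging the indices $2$ and $3$ deals with $\psi_3$. By Lemma \ref{lem:curve}, the residues so obtained generate $\HH^1(C,\Z/3)$. We may therefore assume that $\beta\in\Br(Y\setminus D)$.

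\medskip
\noindent\emph{Removing the residue along $D$.}
Let $\chi\in\HH^1(\PP^1_K,\Z/3)=\HH^1(K,\Z/3)$ be this residue, and suppose that $\chi\ne0$. Choose a root $\theta$ of $F_1(t,1)$ and put $L=K(\theta)$. The singular fibre above $\theta$ contains the line
$$\PP^1_L\to Y,\qquad(y:z)\mapsto\big((\theta:1),\,(\sqrt{A_1}\,y:y:z)\big),$$
on which $D$ cuts out the single reduced point $z=0$. The restriction of $\beta$ to the complementary affine line is constant by (B3). Hence $\chi$ vanishes over $L$ by (B2).

As $[L:K(\theta^2)]\le2$, the character $\chi$ already vanishes over $K(\theta^2)$. Since $(-\theta^2)^3=A_3/A_2$, the cyclic cubic extension of $K$ defined by $\chi$ is $K(\sqrt[3]{A_3/A_2})$. A pure cubic extension is Galois only if the base field contains $\omega$. So $K=\Q(\omega)$, that is, $-3A_1$ is a square, and $\chi$ is the Kummer character of $(A_2/A_3)^{\pm1}$.

Now $\beta_1=(\psi_1,A_2/A_3)$ is defined and pulls back to $\cA_1$. It is unramified on $Y\setminus D$ by the proof of Lemma \ref{lem:unram}. The function $h_1=(w-\alpha_1y)/(w+\alpha_1y)$ has valuation $\pm2$ along the two geometric components of $D$, so $\beta_1$ has residue $\pm\chi$. Subtracting $\pm\beta_1$, we may assume that $\beta\in\Br Y$.

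\medskip
\noindent\emph{Unramified classes.}
This last step is classical. Put $t=x_2/x_3$. By (B3), $\beta$ comes from a class $\beta_0\in\Br\Q(t)$. The fibres of $Y$ are reduced, so by (B2) the residue of $\beta_0$ at a closed point vanishes in the function field of each component of the fibre. It is therefore zero when the fibre is smooth, in particular at $t=\infty$. At a zero of $F_1$ it is zero or the quadratic character of $A_1$.

Hence there is a factor $f$ of $F_1(t,1)$ such that $\beta_0-(A_1,f)$ is unramified on $\mathbb{A}^1_\Q$, and so is constant. There is no residue at $\infty$ and $A_1$ is not a square, so $\deg f$ is even. Since $(A_1,F_1(t,1))=0$ on $Y$, we may replace $f$ by the complementary factor if necessary, and assume that $\deg f\in\{0,2\}$. Then $(A_1,f)$ is constant or pulls back to $\cB_f$. \qed

\part{Proof of the main theorem}

\section{Assembling the bounds}

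\subsection{Proof of Theorem \ref{thm:main}}
The lower bounds for $N_2(T)$ and $N_3(T)$ are Propositions \ref{prop:lower3} and \ref{prop:lower2}.

For the upper bounds, first consider the triples with $3\mid v_p(A_1A_2A_3)$ for all $p\notin S$. They lie in $\Omega(\frac13,\frac13,\frac13)$, so they number $O(T^{1+\eps})$ by Lemma \ref{lem:rankin}, and we discard them. Let $\bA$ be any other obstructed triple. No $A_i$ is a square, since $X(\Q)=\emptyset$, so Theorem \ref{thm:Br} applies.

In family (1), Theorem \ref{thm:Br} and Lemma \ref{lem:unram} give $\Br X=\Br_0X$, and there is no obstruction. Thus $N_1(T)\ll_\eps T^{1+\eps}$.

Now let $\bA$ lie in family (2) or (3). At most one of $A_2/A_3$, $A_3/A_1$, $A_1/A_2$ is a cube, as otherwise $A_1A_2A_3$ would be a cube. At most two of the $-3A_i$ are squares, as $X(\R)\ne\emptyset$. If $A_2/A_3$ is a cube, then $\cA_1$ is zero whenever it is defined. After permuting the indices, we are therefore in one of four cases.

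\begin{enumerate}
\item[(a)] \emph{No ratio is a cube, and $-3A_i$ is a square for $i=1$ only.} Then $\cA_1$ obstructs. By Proposition \ref{prop:upper3} there are $O(T^{3/2}(\log\log T)(\log T)^{-2/3})$ such triples.
\item[(b)] \emph{No ratio is a cube, and $-3A_2,-3A_3$ are squares.} Then $(\cA_2,\cA_3)$ obstructs. By Proposition \ref{prop:mixed}(1) there are $O(T^{4/3+\eps})$ such triples.
\item[(c)] \emph{$A_2/A_3$ is a cube and $-3A_2$ is a square.} Then the list in Proposition \ref{prop:mixed}(2) obstructs, and there are $O(T^{1+\eps})$ such triples.
\item[(d)] \emph{$A_2/A_3$ is a cube, and neither $-3A_2$ nor $-3A_3$ is a square.} Then $\cB$ obstructs. By Proposition \ref{prop:upper2} there are $O(T^{3/2}(\log T)^{-3/8})$ such triples.
\end{enumerate}

Only (c) and (d) contribute to $N_3(T)$. In case (d), Lemma \ref{lem:B} gives $\sqrt{A_1}\notin M$, so $-3A_1$ is not a square either. Hence only (a), (b) and (c) contribute to $N_2(T)$. This proves both upper bounds. \qed

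\begin{remark}
We also recover \cite[Thm.~1.5]{GLN}. It states that $\asymp T^{3/2}(\log\log T)(\log T)^{-2/3}$ triples of height at most $T$ are obstructed by the classes of odd order but not by the $2$-primary classes. By Theorem \ref{thm:Br}, all but $O(T^{1+\eps})$ such triples lie in family (2), which gives the upper bound. For the lower bound, take \eqref{eqn:family3} with $q\notin S$. There $v_q(A_1A_2A_3)=2$, and the valuations at $17$ show that no ratio is a cube. So $\Br X/\Br_0X$ is killed by $3$.
\end{remark}

\end{document}
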